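\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\bd}{\partial}
\newcommand{\cl}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Generic Flatness in CAT(0) and Busemann Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complete, separable, geodesically complete $\CAT(0)$ space.
With no assumption on the isometry group, we prove that the parallel set of a generic geodesic in $X$ is isometric to a closed convex subset of Hilbert space.
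In fact this holds for every geodesic that ends in a certain dense $G_\delta$ subset of $\bd X$, and it holds in Busemann spaces, with Banach spaces in place of Hilbert space.
If $X$ is proper and such a geodesic is nonwandering, its parallel set is a whole normed space.
We use this to extend the intrinsic rank theorem of Ontaneda and Ricks to Busemann spaces.
We also show that their theorem becomes false if the duality condition is replaced by cocompactness.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete $\CAT(0)$ space, and let $GX$ be its space of unit-speed geodesic lines.
The lines parallel to a given $v \in GX$ sweep out a closed convex set $P_v$, the \emph{parallel set} of $v$.
This set splits as $\R \times C_v$.
For an individual geodesic nothing more can be said, since any complete $\CAT(0)$ space can occur as $C_v$.

Generic geodesics are better behaved, at least when $X$ has many isometries.
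Eberlein and Heber \cite[Theorem 2.2]{eh} proved this for Hadamard manifolds, and Ontaneda and Ricks proved the following version for singular spaces.

\begin{introtheorem}[Main Theorem of \cite{or}] \label{OR}
Suppose the proper, geodesically complete $\CAT(0)$ space $X$ satisfies the duality condition.
Then for a unique integer $k$, the parallel set $P_v$ is isometric to $\R^k$ for all $v$ in a dense $G_\delta$ subset of $GX$.
Every parallel set in $X$ contains a copy of $\R^k$.
\end{introtheorem}

\begin{remark}
The duality condition of Chen and Eberlein \cite{ce} asks that the two endpoints of every geodesic be dual (see Section~\ref{sec:duality}).
In a geodesically complete $\CAT(0)$ space, the endpoints of $v$ are dual exactly when $v$ is nonwandering modulo $\Isom(X)$ \cite[Section III.1]{ballmann}.
\end{remark}

The integer $k$ is the \emph{intrinsic rank} of $X$.
Theorem~\ref{OR} is an ingredient in the recent proof of rank rigidity by Cavallucci, Lytchak, and Stadler \cite{cls}.
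In a sequel, these authors give a variant that does not need geodesic completeness, for geometric actions which are minimal on the boundary \cite[Lemma 7]{cls2}.
All of these arguments obtain flatness from recurrence and local compactness.

We ask what remains of Theorem~\ref{OR} when there is no group.
The statement cannot survive word for word.
Glue two Euclidean planes along a segment.
The lines that pass from one plane to the other through the interior of the segment form an open set, and their parallel sets are strips of finite width.
These strips are not Euclidean spaces, but they are still flat.
Our main result says that generic parallel sets are always flat.
This requires no isometries and no local compactness.
It does not even require the $\CAT(0)$ inequality, only convexity of the metric.
Complete geodesic spaces with convex metric are called \emph{Busemann spaces}.
They include complete $\CAT(0)$ spaces, strictly convex Banach spaces, and finite $\ell^p$-products of these for $1<p<\infty$.

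\begin{maintheorem}
Let $X$ be a separable, geodesically complete Busemann space.
There is a dense $G_\delta$ set $\Reg \subseteq \bd X$ such that $\A = \{v \in GX \mid v(\infty) \in \Reg\}$ is a dense $G_\delta$ set in $GX$, and the following hold.
\begin{enumerate}
\item[(i)]
For every $v \in \A$, the set $P_v$ is isometric to a closed convex subset of a Banach space.
This space can be taken to be a Hilbert space if $X$ is $\CAT(0)$, and finite dimensional if $X$ is proper.
\item[(ii)]
If $X$ is proper and the endpoints of $v \in \A$ are dual, then $P_v$ is isometric to a finite-dimensional normed space.
\item[(iii)]
If $X$ is proper and satisfies the duality condition, there is a single finite-dimensional normed space $E$ such that $P_v$ is isometric to $E$ for all $v \in \A$.
Every geodesic of $X$ lies in an isometric copy of $E$.
\end{enumerate}
\end{maintheorem}

Part (i) is the main point.
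Part (ii) shows that completeness of the flat $P_v$ follows from a condition on the one geodesic $v$.
Part (iii) reduces to Theorem~\ref{OR} for $\CAT(0)$ spaces, and it defines an intrinsic rank $\dim E$ for Busemann spaces.
In Section~\ref{sec:application} we strengthen (i) in the $\CAT(0)$ case: for $\xi \in \Reg$, the whole space of strong asymptote classes at $\xi$ is flat.

One might hope that a cocompact isometry group would be enough for the full conclusion of Theorem~\ref{OR}.
It is not.
Both the completeness of the flats and the uniqueness of $k$ can fail.

\begin{introtheorem} \label{cocompact}
There is a proper, geodesically complete $\CAT(0)$ space $X$, with cocompact isometry group, and there are nonempty open sets $U_1, U_2 \subset GX$, such that $P_v$ is a line for all $v \in U_1$ and a Euclidean half-plane for all $v \in U_2$.
\end{introtheorem}

We prove Theorem~\ref{cocompact} in the Appendix, where we also show that (i) is sharp in two other ways.
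Up to affine equivalence, every closed convex subset of Euclidean space occurs as $C_v$ on an open set of geodesics.
Without separability, it can happen that no parallel set is flat.
Geodesic completeness is needed too, as the product of $\R$ with a compact tripod shows.
We do not know whether (iii) holds for all separable $X$ if $E$ is allowed to be infinite dimensional.

The proof of (i) is short.
In the Decomposition Lemma of \cite{or}, the geodesic $v$ is tilted inside a complete flat plane, and the group is needed to produce that plane.
We tilt $v$ only along a long segment of $P_v$, and let it continue arbitrarily afterwards.
At a generic boundary point this forces equality in the convexity inequality for every triangle in $P_v$.
Following \cite[Section 4]{cls2}, we express genericity through continuity of the asymptotic distance between rays.
The proofs of (ii) and (iii) follow the outline of \cite{or}, with convex functions taking the place of angles.

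\section{Preliminaries}

Throughout, $X$ is a Busemann space with more than one point.
Thus $X$ is complete and geodesic, and the distance between any two constant-speed geodesic segments is a convex function of the parameter.
Segments in $X$ are determined by their endpoints, and local geodesics are geodesics.
Write $[x,y]_\lambda$ for the point that lies a fraction $\lambda \in [0,1]$ of the way from $x$ to $y$.
Then
\begin{equation} \label{convex}
d([x,y]_\lambda, [x',y']_\lambda) \le (1-\lambda)\, d(x,x') + \lambda\, d(y,y').
\end{equation}
We always assume that $X$ is \emph{geodesically complete}: every segment, and hence every ray, extends to a line.
A \emph{geodesic} is a unit-speed line, and $GX$ carries the compact-open topology.

The boundary of $X$ is constructed as for $\CAT(0)$ spaces; see \cite[Section 5]{dl}.
We use the following facts.
From each $x \in X$ there is a unique ray to each $\xi \in \bd X$, which we denote by $t \mapsto \phi^t_\xi(x)$.
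A sequence $z_n$ in $\cl X = X \cup \bd X$ converges to $\xi$ if and only if the unit-speed segments or rays from $x$ to $z_n$ converge locally uniformly to this ray, for one and hence every $x$.
Moving points of $X$ a bounded distance does not affect such convergence.
The space $\cl X$ is metrizable and $\bd X$ is completely metrizable.
Both are compact if $X$ is proper.

The function $t \mapsto d(\phi^t_\xi(x), \phi^t_\xi(y))$ is convex and bounded, hence nonincreasing.
In particular each map $\phi^t_\xi$ is $1$-Lipschitz, and the endpoints $v(\pm\infty)$ depend continuously on $v \in GX$.

\begin{lemma} \label{strict}
A convex subset of a metric sphere in $X$ has at most one point.
\end{lemma}

\begin{proof}
Suppose $y$, $z$, and their midpoint $m$ are all at distance $r$ from $x$.
By \eqref{convex}, the points $[x,y]_{1/2}$ and $[x,z]_{1/2}$ are within $r/2$ of $m$, so both equal $[x,m]_{1/2}$.
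Hence $y$, $z$, and $m$ lie on a sphere of radius $r/2$.
Repeating the argument shows $y = z$.
\end{proof}

Geodesics $v$ and $w$ are \emph{parallel} if $d(v(t),w(t))$ is bounded, or equivalently constant.
Let $P_v$ be the union of the geodesics parallel to $v$.
For each $x \in P_v$, exactly one of them passes through $x$ at time $0$; we write it as $t \mapsto \tau_t x$.
Each $\tau_t$ is an isometry of $P_v$, and it agrees with $\phi^t_{v(\infty)}$ for $t \ge 0$.

We will recognize parallels as follows.
A continuous map $c \colon \R \to X$ that preserves midpoints is a constant-speed segment on every compact interval.
If $d(c(t),v(t))$ is also bounded, the speed is $1$, and $c$ is parallel to $v$.
The next lemma is a form of Bowditch's strip lemma \cite{bowditch}.

\begin{lemma} \label{shear}
The set $P_v$ is closed and convex.
For $x,y \in P_v$ and $t \in \R$, we have $[x,\tau_t y]_\lambda = \tau_{\lambda t}[x,y]_\lambda$.
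\end{lemma}

\begin{proof}
The parallels through a Cauchy sequence in $P_v$ converge uniformly, so $P_v$ is closed.
Put $c(s) = [\tau_s x, \tau_s y]_\lambda$.
This is the only point that is both within $\lambda d(x,y)$ of $\tau_s x$ and within $(1-\lambda)d(x,y)$ of $\tau_s y$.
By \eqref{convex}, the midpoint of $c(s-a)$ and $c(s+a)$ satisfies these two bounds.
Thus $c$ preserves midpoints and is parallel to $v$, which proves convexity.
Since $\tau_{\lambda t}x = [x,\tau_t x]_\lambda$ and $\tau_{\lambda t}y = [y,\tau_t y]_\lambda$, the point $[x,\tau_t y]_\lambda$ satisfies the two bounds with $s = \lambda t$.
So it equals $c(\lambda t) = \tau_{\lambda t}c(0)$.
\end{proof}

As in \cite{or}, convergent sequences can be lifted from $\bd X$ to $GX$.

\begin{lemma} \label{lifting}
If $\xi_n \to v(\infty)$ in $\bd X$, there are geodesics $v_j \to v$ whose forward endpoints form a subsequence of $(\xi_n)$.
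\end{lemma}

\begin{proof}
Given $j$, choose $n_j$ so large that $\phi^{t+j}_{\xi_{n_j}}(v(-j))$ is within $1/j$ of $v(t)$ for $|t| \le j$.
Extend this ray backwards to get $v_j$.
\end{proof}

\section{Duality and Convex Functions} \label{sec:duality}

This section is used only for parts (ii) and (iii) of the Main Theorem.
Assume that $X$ is proper, and put $\Gamma = \Isom(X)$.
Points $\xi,\eta \in \bd X$ are \emph{dual} if some sequence $\gamma_n \in \Gamma$ satisfies $\gamma_n x \to \xi$ and $\gamma_n^{-1}x \to \eta$ for all $x \in X$.
This relation is symmetric and closed, and it persists when either point is moved by an element of $\Gamma$.
The space $X$ satisfies the \emph{duality condition} if every geodesic has dual endpoints.

Say that $h \colon X \to \R$ \emph{descends to} $\xi \in \bd X$ if $h$ is convex and $1$-Lipschitz, and $h(\phi^t_\xi(x)) = h(x) - t$ for all $x \in X$ and $t \ge 0$.
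The Busemann function of any ray to $\xi$ is an example.
If $h_n$ descends to $\xi_n$ and $h_n(x)$ is bounded for some $x$, then along a subsequence $h_n$ converges locally uniformly to a function that descends to $\lim \xi_n$.
If $h$ descends to $\xi$, then
\begin{equation} \label{steepest}
d(x,p) \le t \ \text{ and } \ h(p) \le h(x) - t \quad \Longrightarrow \quad p = \phi^t_\xi(x).
\end{equation}
Indeed, the set of such $p$ is convex and lies in the sphere of radius $t$ about $x$, so Lemma~\ref{strict} applies.

\begin{lemma} \label{slope}
Let $\eta$ be dual to $v(\infty)$, and put $o = v(0)$.
Let $h$ descend to $\zeta$, and let $s = \sup_a \big(h(v(a+1)) - h(v(a))\big)$.
Then some function $h'$ descends to a point of $\cl{\Gamma\zeta}$, vanishes at $o$, and satisfies
\[ h'(\phi^t_\eta(o)) - h'(\phi^{t'}_\eta(o)) \ge s\,(t'-t) \qquad \text{for } 0 \le t \le t'. \]
\end{lemma}

\begin{proof}
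Choose $\gamma_n$ with $\gamma_n o \to v(\infty)$ and $\gamma_n^{-1}o \to \eta$.
Passing to a subsequence, let $h'$ be the limit of the functions $h \circ \gamma_n - h(\gamma_n o)$, which descend to $\gamma_n^{-1}\zeta$.
Let $\sigma_n \colon [0,L_n] \to X$ be the segment from $o$ to $\gamma_n o$.
For fixed $a \ge 0$ and large $n$, convexity gives
\[ h(\sigma_n(L_n - t)) - h(\sigma_n(L_n - t')) \ge (t'-t)\big(h(\sigma_n(a+1)) - h(\sigma_n(a))\big). \]
Here $\sigma_n(a) \to v(a)$ and $\gamma_n^{-1}\sigma_n(L_n - t) \to \phi^t_\eta(o)$.
Let $n \to \infty$, and then $a \to \infty$.
\end{proof}

For $\CAT(0)$ spaces, the next statement is \cite[Proposition III.1.9]{ballmann}.

\begin{corollary} \label{minimal}
Assume the duality condition.
If $\zeta \in \cl{\Gamma\xi}$, then $\xi \in \cl{\Gamma\zeta}$.
\end{corollary}

\begin{proof}
Choose $v$ with $v(-\infty) = \zeta$.
By Lemma~\ref{lifting} with time reversed, there are $v_j \to v$ with $v_j(-\infty) \in \Gamma\xi$.
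Each $v_j(\infty)$ is dual to $\xi$, and hence so is $v(\infty)$.
Apply Lemma~\ref{slope} with $\eta = \xi$ and with $h$ descending to $\zeta$, so that $s = 1$.
The resulting $h'$ decreases at unit rate along the ray from $v(0)$ to $\xi$.
By \eqref{steepest}, the point of $\cl{\Gamma\zeta}$ to which it descends is $\xi$.
\end{proof}

For recurrent geodesics in $\CAT(0)$ spaces, the following is a consequence of $\pi$-convergence; see \cite[Corollary 3.24]{gs} and \cite[Section 3]{or}.

\begin{corollary} \label{meets}
If the endpoints of $w$ are dual, then every nonempty closed $\Gamma$-invariant set $M \subseteq \bd X$ meets $\bd P_w$.
\end{corollary}

\begin{proof}
The functions that vanish at $w(0)$ and descend to a point of $M$ form a nonempty compact set $H$.
For $h \in H$, let $s_-(h)$ and $s_+(h)$ be the infimum and supremum of $h(w(a+1)) - h(w(a))$ over $a \in \R$.
Since $s_-$ is upper semicontinuous, some $h \in H$ maximizes it.
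Lemma~\ref{slope}, with $\eta = w(-\infty)$, gives $h' \in H$ with $s_-(h') \ge s_+(h)$.
Hence $s_-(h) = s_+(h)$, so the convex function $h \circ w$ is affine.

Say $h$ descends to $\zeta \in M$.
Fix $r > 0$ and put $c(t) = \phi^r_\zeta(w(t))$.
The midpoint $p$ of $c(t-a)$ and $c(t+a)$ satisfies $d(w(t),p) \le r$ and $h(p) \le h(w(t)) - r$.
So $p = c(t)$ by \eqref{steepest}, and $c$ is parallel to $w$.
Thus the ray from $w(0)$ to $\zeta$ lies in $P_w$.
\end{proof}

\section{Regular Points}

We now assume only that $X$ is separable.
For $\xi \in \bd X$ and $x,y \in X$, put
\[ d_\xi(x,y) = \lim_{t \to \infty} d(\phi^t_\xi(x),\phi^t_\xi(y)) = \inf_{t \ge 0} d(\phi^t_\xi(x),\phi^t_\xi(y)). \]
This is a pseudometric with $d_\xi \le d$.
If $v(\infty) = \xi$, then $d_\xi = d$ on $P_v$.

Let $Z \subseteq \bd X$ be closed.
Call $\xi \in Z$ \emph{regular in} $Z$ if, for all $x,y \in X$, the function $\zeta \mapsto d_\zeta(x,y)$ on $Z$ is continuous at $\xi$.

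\begin{lemma} \label{regular}
The points that are regular in $Z$ form a dense $G_\delta$ subset of $Z$.
\end{lemma}

\begin{proof}
Each function $\zeta \mapsto d_\zeta(x,y)$ is an infimum of continuous functions, so it is upper semicontinuous.
Since $Z$ is completely metrizable, its continuity points form a dense $G_\delta$ set.
Intersect these sets over all $x,y$ in a countable dense subset of $X$.
The intersection is exactly the set of regular points, because $|d_\zeta(x,y) - d_\zeta(x',y')| \le d(x,x') + d(y,y')$ for every $\zeta$.
\end{proof}

Let $\Reg$ be the set of points that are regular in $\bd X$, and let $\A$ be the set of $v \in GX$ with $v(\infty) \in \Reg$.
Lemmas \ref{lifting} and \ref{regular} give the following.

\begin{corollary} \label{generic}
The sets $\Reg \subseteq \bd X$ and $\A \subseteq GX$ are dense $G_\delta$ sets.
\end{corollary}

\section{Generic Flatness}

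\subsection{The Tilting Lemma}

Convexity bounds the distance between two segments with a common endpoint from above.
The pseudometrics $d_\zeta$ bound it from below.

\begin{lemma} \label{lower}
Let $x,x',z \in X$, and let $\zeta$ be the endpoint of a ray from $x$ through $z$.
Then
\[ d([x,z]_\lambda,[x',z]_\lambda) \ge d_\zeta(x,x') - \lambda\, d(x,x'). \]
\end{lemma}

\begin{proof}
Let $T = d(x,z)$, so that $z = \phi^T_\zeta(x)$, and put $z' = \phi^T_\zeta(x')$.
Then
\[ d([x,z]_\lambda,[x',z']_\lambda) = d(\phi^{\lambda T}_\zeta(x),\phi^{\lambda T}_\zeta(x')) \ge d_\zeta(x,x'). \]
On the other hand, $d([x',z]_\lambda,[x',z']_\lambda) \le \lambda d(z,z') \le \lambda d(x,x')$.
Now use the triangle inequality.
\end{proof}

\begin{lemma}[Tilting Lemma] \label{tilting}
Let $v \in GX$ and $x,x',y \in P_v$.
For each $n$, let $\xi_n$ be the endpoint of a ray from $x$ through $\tau_n y$.
Then $\xi_n \to v(\infty)$.
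If moreover $d_{\xi_n}(x,x') \to d(x,x')$, then
\begin{equation} \label{equality}
d([x,y]_\lambda,[x',y]_\lambda) = (1-\lambda)\, d(x,x') \qquad \text{for all } \lambda \in [0,1].
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\tau_n y \to v(\infty)$.
By Lemma~\ref{shear}, the isometry $\tau_{\lambda n}$ takes $[x,y]_\lambda$ to $[x,\tau_n y]_\lambda$ and takes $[x',y]_\lambda$ to $[x',\tau_n y]_\lambda$.
So Lemma~\ref{lower} gives
\[ d([x,y]_\lambda,[x',y]_\lambda) = d([x,\tau_n y]_\lambda,[x',\tau_n y]_\lambda) \ge d_{\xi_n}(x,x') - \lambda\, d(x,x'). \]
The right side tends to $(1-\lambda)d(x,x')$.
The opposite inequality is \eqref{convex}.
\end{proof}

\subsection{Recognizing convex sets}

For $\lambda = 1/2$, equation \eqref{equality} is the Young postulate, which Andalafte and Blumenthal \cite{ab} used to characterize Banach spaces.
We need a version for spaces in which segments need not extend.

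We use the following theorem of Stone \cite{stone}; see \cite{cf} for this formulation.
Let a set $C$ carry operations $[\cdot,\cdot]_\lambda$, for $\lambda \in [0,1]$, such that $[x,y]_0 = x$, $[x,x]_\lambda = x$, $[x,y]_\lambda = [y,x]_{1-\lambda}$, and
\begin{equation} \label{assoc}
[q,[p,a]_\mu]_\lambda = [[p,q]_\nu,a]_{\lambda\mu}, \qquad \text{where } \lambda\mu < 1 \text{ and } \nu = \frac{1-\lambda}{1-\lambda\mu}.
\end{equation}
Suppose also that $x \mapsto [x,y]_\lambda$ is injective whenever $\lambda < 1$.
Then $C$ can be identified with a convex subset of a real vector space, in such a way that $[x,y]_\lambda = (1-\lambda)x + \lambda y$.

\begin{lemma} \label{recognition}
Let $C$ be a closed convex subset of a Busemann space, not necessarily geodesically complete.
If \eqref{equality} holds for all $x,x',y \in C$, then $C$ is isometric to a closed convex subset of a Banach space.
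If $C$ is $\CAT(0)$, this space can be taken to be a Hilbert space.
\end{lemma}

\begin{proof}
By \eqref{equality}, the maps $x \mapsto [x,y]_\lambda$ and $x \mapsto [y,x]_\lambda$ multiply all distances by $1-\lambda$ and by $\lambda$, respectively.
So among Stone's hypotheses, only \eqref{assoc} needs proof.
Put $b = [p,a]_\mu$ and $s = [q,b]_\lambda$, and let
\[ p' = [p,a]_{\lambda\mu} = [p,b]_\lambda, \qquad q' = [q,a]_{\lambda\mu} = [q,[q,a]_\mu]_\lambda. \]
Writing $D = d(p,q)$, we find
\[ d(p',s) = (1-\lambda)D, \qquad d(s,q') = \lambda(1-\mu)D, \qquad d(p',q') = (1-\lambda\mu)D. \]
The first two distances add up to the third, so $s = [p',q']_\nu$.
The similarity $x \mapsto [x,a]_{\lambda\mu}$ takes $p$ to $p'$ and $q$ to $q'$, hence takes $[p,q]_\nu$ to $s$.
This is \eqref{assoc}.

We may therefore view $C$ as a convex set in a vector space.
Suppose $x - y = x' - y'$, with all four points in $C$.
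Then $x + y' = x' + y$, so
\[ \tfrac12 d(x,y) = d\big(\tfrac{x+y'}{2},\tfrac{y+y'}{2}\big) = d\big(\tfrac{x'+y}{2},\tfrac{y'+y}{2}\big) = \tfrac12 d(x',y'). \]
Thus $\|x-y\| = d(x,y)$ is a well-defined function on the symmetric convex set $C - C$.
It satisfies $\|ta\| = |t|\,\|a\|$ for $|t| \le 1$, and it is convex by \eqref{convex}.
So it extends to a norm on the span $E$ of $C - C$.
A translate of $C$ lies in $E$.
Being complete, this translate is closed in the completion of $E$.

Now suppose $C$ is $\CAT(0)$, and let $a = x - y$ and $b = x' - y'$ be any two elements of $C - C$.
The triangle with vertices $\frac{y+y'}{2}$, $\frac{x+y'}{2}$, $\frac{y+x'}{2}$ lies in $C$, and its edge vectors at the first vertex are $a/2$ and $b/2$.
The $\CAT(0)$ inequality for the median gives
\[ \|a+b\|^2 + \|a-b\|^2 \le 2\|a\|^2 + 2\|b\|^2. \]
By homogeneity this holds for all $a,b \in E$.
Applied to $a+b$ and $a-b$, it gives the reverse inequality.
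So the norm satisfies the parallelogram law.
\end{proof}

\subsection{Regular parallel sets are flat}

We can now prove part (i) of the Main Theorem.

\begin{theorem} \label{flat}
Let $X$ be a separable, geodesically complete Busemann space, and let $v \in \A$.
Then $P_v$ is isometric to a closed convex subset of a Banach space.
This space can be taken to be a Hilbert space if $X$ is $\CAT(0)$, and finite dimensional if $X$ is proper.
\end{theorem}

\begin{proof}
Let $x,x',y \in P_v$.
The rays in the Tilting Lemma exist by geodesic completeness.
Since $v(\infty) \in \Reg$, we have $d_{\xi_n}(x,x') \to d_{v(\infty)}(x,x') = d(x,x')$.
So \eqref{equality} holds throughout $P_v$, and Lemma~\ref{recognition} applies.

If $X$ is proper, we bound the dimension by the doubling argument of \cite{ln}.
Cover the closed ball $B(v(0),2)$ by $N$ sets of diameter at most $1/2$.
For $x \in B(v(0),1)$ and $r \le 1$, the map $p \mapsto [x,p]_r$ is $r$-Lipschitz.
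It takes $B(x,1)$ onto $B(x,r)$, by geodesic completeness.
Hence $B(x,r)$ is covered by $N$ sets of diameter at most $r/2$.
If $P_v$ contains an $n$-simplex, then it contains one inside $B(v(0),1)$.
Comparing volumes in a small ball about an interior point of this simplex gives $2^n \le N$.
\end{proof}

\begin{remark}
The proof uses only that $d_\zeta \to d$ pointwise on $P_v \times P_v$ as $\zeta \to v(\infty)$.
By Lemma~\ref{lifting}, this also holds when $v$ is completely approachable in the sense of \cite{or}.
So those geodesics have flat parallel sets as well, with or without duality.
\end{remark}

\section{Isometric Transitivity}

In this section and the next, $X$ is proper.
The construction below combines Eberlein's lemma \cite[Lemma III.1.1]{ballmann} with the limit maps of \cite[Lemma 7]{cls2}.

\begin{lemma} \label{embedding}
Let $u \in GX$, let $\zeta$ be dual to $u(-\infty)$, and let $x \in X$.
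There is a $1$-Lipschitz map $f \colon X \to P_u$ with $f(x) = u(0)$, such that
\[ d(f(p),f(q)) \ge \inf_{\eta \in N} d_\eta(p,q) \]
for all $p,q \in X$ and every neighborhood $N$ of $\zeta$ in $\bd X$.
In particular, if $\zeta \in \Reg$ then $d(f(p),f(q)) \ge d_\zeta(p,q)$.
\end{lemma}

\begin{proof}
Choose $\gamma_n \in \Gamma$ with $\gamma_n p \to \zeta$ and $\gamma_n^{-1}p \to u(-\infty)$ for all $p \in X$.
After passing to a sufficiently sparse subsequence, we may assume two things.
First, $\gamma_n u(n) \to \zeta$.
Second, the segment from $u(n)$ to $\gamma_n^{-1}x$ has length $L_n \ge 2n$, and it stays within $1/n$ of $t \mapsto u(n-t)$ on $[0,2n]$.

Let $\zeta_n$ be the endpoint of a ray from $x$ through $\gamma_n u(n)$.
Then $\zeta_n \to \zeta$.
For $p \in X$ and $t \ge -n$, put
\[ f_n(p,t) = \gamma_n^{-1}\phi_{\zeta_n}^{L_n - n + t}(p). \]
These maps are $1$-Lipschitz in each variable, and $f_n(x,t) \to u(t)$.
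By the Arzel\`a--Ascoli theorem, a subsequence converges to a map $f_\infty \colon X \times \R \to X$.
Each curve $f_\infty(p,\cdot)$ is a geodesic within $d(p,x)$ of $u$, so it is parallel to $u$.
Since $d(f_n(p,0),f_n(q,0)) \ge d_{\zeta_n}(p,q)$, the map $f = f_\infty(\cdot,0)$ is as required.
\end{proof}

This gives part (ii) of the Main Theorem.

\begin{corollary} \label{complete}
If the endpoints of $v \in \A$ are dual, then $P_v$ is isometric to a finite-dimensional normed space.
\end{corollary}

\begin{proof}
By Theorem~\ref{flat}, we may view $P_v$ as a closed convex set with nonempty interior in a finite-dimensional normed space $E$.
Let $x$ be an interior point, and let $z \in P_v$ be arbitrary.
Apply Lemma~\ref{embedding} with $\zeta = v(\infty)$ and $u(t) = \tau_t z$.
Since $d_\zeta = d$ on $P_v$, we obtain an isometric embedding $P_v \to P_v$ that takes $x$ to $z$.
It is affine, because $P_v$ is uniquely geodesic.
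Hence $z$ is also an interior point.
Thus $P_v$ is open and closed in $E$.
\end{proof}

\section{Intrinsic Rank}

It remains to compare the parallel sets of different geodesics.
We first show that most lines in a generic flat have no parallels outside that flat.

\begin{lemma} \label{inside}
Suppose the endpoints of $w \in \A$ are dual, and put $F = P_w$.
If $u$ is a geodesic in $F$ and $u(\infty)$ is regular in $\bd F$, then $P_u = F$.
\end{lemma}

\begin{proof}
By Corollary~\ref{complete}, $F$ is a finite-dimensional normed space.
So $\bd F$ is compact, $F \subseteq P_u$, and the translations $\tau_t$ of $P_u$ preserve $F$.

Let $x' \in P_u$, and put $\xi = w(\infty)$.
Lemma~\ref{embedding} gives a $1$-Lipschitz map $f \colon X \to F$ with $d(f(p),f(q)) \ge d_\xi(p,q)$.
Its restriction to $F$ is isometric, hence affine and onto.
Choose $x \in F$ with $f(x) = f(x')$.
Then $d_\xi(x,x') = 0$.

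For $y \in F$, the rays from $x$ through $\tau_n y$ can be chosen inside $F$.
Because $u(\infty)$ is regular in $\bd F$, the Tilting Lemma for $u$ shows that $x,x',y$ satisfy \eqref{equality}.
Take $y = \phi^T_\xi(x)$ and $\lambda = t/T$, and let $T \to \infty$.
We get $d(\phi^t_\xi(x),\phi^t_\xi(x')) = d(x,x')$ for all $t \ge 0$.
Therefore $d(x,x') = d_\xi(x,x') = 0$, and $x' \in F$.
\end{proof}

\begin{theorem} \label{rank}
Let $X$ be a proper, geodesically complete Busemann space that satisfies the duality condition.
Then the parallel sets $P_v$, for $v \in \A$, are all isometric to one finite-dimensional normed space $E$.
Every geodesic of $X$ lies in an isometric copy of $E$.
\end{theorem}

\begin{proof}
Let $v,w \in \A$, and put $\xi = v(\infty)$ and $F = P_w$.
By Corollary~\ref{meets} there is a point $\zeta \in \cl{\Gamma\xi} \cap \bd F$, and $\xi \in \cl{\Gamma\zeta}$ by Corollary~\ref{minimal}.

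Let $N$ be an open neighborhood of $\xi$.
For some $\gamma \in \Gamma$, the set $\gamma^{-1}N \cap \bd F$ contains $\zeta$.
By Lemma~\ref{regular}, it then contains a point that is regular in $\bd F$.
Let $u$ be the geodesic in $F$ with this forward endpoint and with $u(0) = w(0)$.
Then $P_u = F$ by Lemma~\ref{inside}, and the point $\gamma u(\infty) \in N$ is dual to $u(-\infty)$.
So Lemma~\ref{embedding} gives a $1$-Lipschitz map $f_N \colon X \to F$ with
\[ f_N(v(0)) = w(0), \qquad d(f_N(p),f_N(q)) \ge \inf_{\eta \in N} d_\eta(p,q). \]
Let $N$ shrink to $\xi$, and pass to a limit $f$ of the maps $f_N$.
Since $\xi \in \Reg$, we have $d(f(p),f(q)) \ge d_\xi(p,q)$.
Thus $f$ embeds $P_v$ isometrically, and hence affinely, in $P_w$.
By symmetry these two normed spaces have the same dimension, so the embedding is onto.
This proves the first claim.

Now let $u \in GX$ be arbitrary, and choose $v_n \in \A$ with $v_n \to u$.
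There are isometric embeddings $j_n \colon E \to X$ and unit vectors $e_n \in E$ such that $v_n(t) = j_n(te_n)$.
Along a subsequence, $e_n \to e$ and $j_n$ converges to an isometric embedding $j$.
Then $u(t) = j(te)$.
\end{proof}

Corollary~\ref{generic}, Theorem~\ref{flat}, Corollary~\ref{complete}, and Theorem~\ref{rank} together prove the Main Theorem.

\section{Application: strong asymptote classes} \label{sec:application}

Let $X$ be a complete, geodesically complete $\CAT(0)$ space, and let $\xi \in \bd X$.
Write $Y_\xi$ for the completion of the metric quotient of $(X,d_\xi)$.
This is the parametrized version of Leeb's space of strong asymptote classes \cite{leeb}.
The parallel set of every geodesic ending at $\xi$ embeds isometrically in it.

Each $\phi^t_\xi$ is surjective and preserves $d_\xi$, so it induces an isometry of $Y_\xi$.
It follows that $Y_\xi$ has approximate midpoints.
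The four-point condition passes from $X$ to $Y_\xi$ in the limit, so $Y_\xi$ is $\CAT(0)$ \cite[Proposition II.1.11]{bh}.

\begin{theorem}
Let $X$ be a complete, separable, geodesically complete $\CAT(0)$ space.
For every $\xi \in \Reg$, the space $Y_\xi$ is isometric to a closed convex subset of Hilbert space.
\end{theorem}

\begin{proof}
We verify \eqref{equality} in $Y_\xi$ and apply Lemma~\ref{recognition}.
By convexity it suffices to treat $\lambda = 1/2$.
By continuity we may assume the three points are images of $x,x',y \in X$.
Let $\mu$ be the left side of \eqref{equality}, computed in $Y_\xi$.
We must show $\mu \ge \frac12 d_\xi(x,x')$.

Write $\phi^t = \phi^t_\xi$, let $D$ be the diameter of $\{x,x',y\}$, and fix $\epsilon > 0$.
Applying some $\phi^t$ to the three points, we may assume $d \le d_\xi + \epsilon$ on them.
In a $\CAT(0)$ space, if $d(a,b) \le D$, then any point within $\frac12 d(a,b) + \epsilon$ of both $a$ and $b$ is within $\delta = \sqrt{D\epsilon + \epsilon^2}$ of their midpoint.

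Put $m = [x,y]_{1/2}$ and $p_n = [x,\phi^{2n}y]_{1/2}$, and define $m'$ and $p_n'$ in the same way from $x'$.
Both $p_n$ and $\phi^n m$ are within $\frac12 d(x,y)$ of each of $\phi^n x$ and $\phi^n y$.
Hence $d(p_n,\phi^n m) \le 2\delta$, and likewise $d(p_n',\phi^n m') \le 2\delta$.
Lemma~\ref{lower} and the regularity of $\xi$ give
\[ \liminf_{n \to \infty} d(p_n,p_n') \ge d_\xi(x,x') - \tfrac12 d(x,x') \ge \tfrac12 d_\xi(x,x') - \epsilon. \]
So $d_\xi(m,m') \ge \frac12 d_\xi(x,x') - \epsilon - 4\delta$.
The images of $m$ and $m'$ are within $\delta$ of the corresponding midpoints in $Y_\xi$.
Thus $\mu \ge \frac12 d_\xi(x,x') - \epsilon - 6\delta$, and we let $\epsilon \to 0$.
\end{proof}

\appendix

\section{Three examples}

\subsection{A cocompact example}

The space below is a sheared product of two trees.
It is a polyhedral analogue of the nonsymmetric homogeneous manifolds studied by Azencott and Wilson \cite{aw}.

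\begin{proof}[Proof of Theorem~\ref{cocompact}]
\textbf{Step I.}
We construct the space.
Let $T$ be the $3$-regular tree with unit edges.
Choose a height function $h \colon T \to \R$, isometric on each edge, such that every vertex has one neighbor above it and two below it.
Let $X = T \times T$, with heights $h_1,h_2$ on the two factors.
Give each square the flat metric
\[ dh_1^2 - dh_1\,dh_2 + dh_2^2. \]
Each square becomes a rhombus, with angle $2\pi/3$ at its top and bottom corners.

The link $L$ of a vertex is the complete bipartite graph on $\{a_1,b_1^-,b_1^+\}$ and $\{a_2,b_2^-,b_2^+\}$, where $a_i$ points up and $b_i^\pm$ point down in the $i$th factor.
The edges that join an $a$ to a $b$ have length $\pi/3$, and all other edges have length $2\pi/3$.
Every $4$-cycle has length $2\pi$ or $8\pi/3$, and every $6$-cycle has length at least $2\pi$.
Since $X$ is simply connected and has no free faces, it is a geodesically complete $\CAT(0)$ space \cite[Chapter II.5]{bh}.
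It is clearly proper.
The automorphisms of $T$ that change $h$ by a constant are transitive on vertices, and pairs of them act on $X$ by isometries.
So $\Isom(X)$ is cocompact.

\textbf{Step II.}
The heights are concave.
Suppose that subtrees $Y_1,Y_2$ are images of height-preserving simplicial retractions of $T$.
The product of these retractions is isometric on each cell.
Hence $Y_1 \times Y_2$, with its own length metric, is an isometrically embedded convex subset of $X$.

This applies when each $Y_i$ is a line on which $h$ is monotone.
We get a family of flat planes that cover $X$, and any two of them coincide where both heights are large.
In each plane, the gradient of $h_1$ points in the direction $(2,1)$, along which both heights increase.
So all the gradient rays are asymptotic.
Up to an additive constant, their Busemann function is a negative multiple of $h_1$.
Thus $h_1$ is concave on $X$, and so is $h_2$.

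\textbf{Step III.}
We reduce to a cone.
Fix a vertex $c \in T$, and let $T^-$ and $T^+$ be the two components of $T \smallsetminus \{c\}$ below $c$.
By a \emph{tripod} we mean the union of three rays from $c$: the ascending ray, one descending into $T^-$, and one descending into $T^+$.
Every tripod is a height-preserving retract of $T$.
Indeed, fold $T^-$ onto its leg, and fold the rest of $T$ onto the line formed by the other two legs.
So any product of two tripods is convex in $X$.
It consists of nine flat sectors, and is isometric to the Euclidean cone over $L$.
Fix one such product $K$, and let $\rho \colon X \to K$ be the retraction just described.
Then $\rho$ maps every product of two tripods isometrically onto $K$.

Let $W$ be the set of $v \in GX$ such that, for some $0 \le s < t$ and for both signs,
\[ v(\pm t) \in T^\pm \times T^\pm \qquad \text{and} \qquad h_i(v(\pm t)) < h_i(v(\pm s)) \quad (i = 1,2). \]
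This set is open.
Let $v \in W$.
By concavity, each coordinate of $v$ follows a descending ray in $T^+$ after time $t$, and similarly in $T^-$ in backward time.
These rays determine a product $K_v$ of two tripods.
Now let $w$ be parallel to $v$.
Its heights are concave and tend to $-\infty$ in both directions, so its coordinates also eventually follow descending rays.
These rays stay a bounded distance from those of $v$, so they merge with them.
Thus both ends of $w$ lie in $K_v$, and $w \subset K_v$ by convexity.
We conclude that $v \mapsto \rho \circ v$ is a continuous map $W \to GK$, and that $P_v$ is isometric to the parallel set of $\rho \circ v$ in $K$.

\textbf{Step IV.}
We find the open sets.
Identify $\bd K$ with $L$.
A line through the apex of $K$ is determined by its endpoints.
A line that misses the apex lies in the cone over a path of length $\pi$ between its endpoints.
That cone is a half-plane whose boundary is parallel to the line.
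Let $e^\pm$ be the edge of $L$ from $b_1^\pm$ to $b_2^\pm$.
Every line in $K$ from the interior of $e^-$ to the interior of $e^+$ belongs to $W$.
Note also that any two of the four vertices $b_i^\pm$ are at distance $2\pi/3$ in $L$.

Let $V_1 \subset GK$ be the open set of lines whose endpoints are more than $\pi$ apart in $L$.
All these lines pass through the apex, so their parallel sets are lines.
The midpoints of $e^-$ and $e^+$ are at distance $4\pi/3$, so $V_1$ meets $W$.

Next let $p^\pm \in e^\pm$ be the point at distance $\pi/6$ from $b_1^\pm$.
The path from $p^-$ to $p^+$ through $b_1^-$, $a_2$, and $b_1^+$ has length $\pi$.
Every other embedded path between these points passes through $b_2^-$ or $b_2^+$, and so has length at least $4\pi/3$.
Let $V_2 \subset GK$ be the open set of lines that miss the apex and have endpoints less than $\pi/12$ from $p^-$ and $p^+$, respectively.
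This set meets $W$.
The endpoints of a line in $V_2$ are joined by exactly one embedded path of length $\pi$, so its parallel set is a half-plane.

Finally, put $U_i = \{v \in W \mid \rho \circ v \in V_i\}$.
\end{proof}

\subsection{Prescribed cross sections}

\begin{proposition}
Let $C \subseteq \R^m$ be closed and convex, with nonempty interior.
There is a proper, geodesically complete $\CAT(0)$ space $X$ such that $C_v$ is affinely equivalent to $C$ for all $v$ in a nonempty open subset of $GX$.
\end{proposition}

\begin{proof}
Identify $C$ with $C \times \{0\} \subset \R^{m+1}$, and glue two copies of $\R^{m+1}$ along $C$.
Let $c \in C$, and let $e$ be a unit vector with positive last coordinate.
Define $v_{c,e}(t) = c + te$, taken in the first copy for $t \le 0$ and in the second for $t \ge 0$.
This is a geodesic, because the natural map $X \to \R^{m+1}$ is $1$-Lipschitz.
If $c$ is interior to $C$, every nearby geodesic has the same form up to a time shift.

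A parallel of $v_{c,e}$ begins in the first copy and ends in the second, so it meets $C$ at some point $c'$.
By uniqueness of rays, it is a time shift of $v_{c',e}$.
So the parallel set of $v_{c,e}$ is isometric to $C + \R e$, and its cross section is the orthogonal projection of $C$ to $e^\perp$.
\end{proof}

\subsection{A nonseparable example}

\begin{proposition}
There is a complete, geodesically complete $\CAT(0)$ space in which no parallel set is isometric to a convex subset of a normed space.
\end{proposition}

\begin{proof}
We define complete $\CAT(0)$ spaces $X_\alpha$ for the countable ordinals $\alpha$, starting from $X_0 = \R$.
To form $X_{\alpha+1}$, attach a ray at each point of $X_\alpha$, and attach three half-planes along each line of $X_\alpha$.
At a limit ordinal, take the completion of the union.
Let $X$ be the union of all the $X_\alpha$.

Every countable subset of $X$ lies in some $X_\alpha$.
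So $X$ is complete and $\CAT(0)$, and every segment or line of $X$ lies in some $X_\alpha$.
In $X_{\alpha+1}$, the attached rays extend any such segment to a line.
The attached half-planes put branching segments into the parallel set of any such line.
Segments cannot branch in a uniquely geodesic convex subset of a normed space.
\end{proof}

\end{document}
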